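\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Ellers--Murray branching theorem by column removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellers and Murray proved that, in characteristic different from $2$, every
nonzero block component of the restriction of a Specht module from $\Sigma_n$
to $\Sigma_{n-1}$, or of its induction to $\Sigma_{n+1}$, is indecomposable.
We give a short proof by removing the first column of the Young diagram. The
only fact about Specht modules that we quote is the standard basis theorem.
The argument also proves their later, stronger theorem that the sum of all
transpositions generates the endomorphism algebra of each of these modules.
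\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from $2$, let $\lambda$ be a
partition of $n\ge1$, and let $S^\lambda$ be the corresponding Specht module
for $F\Sigma_n$. Write $E_k$ for the sum of all transpositions in $\Sigma_k$;
it is central in $F\Sigma_k$. We prove the following two theorems of Ellers
and Murray.

\begin{theorem}[{\cite[Theorem 3.4]{EM1}}]\label{main}
Let $b$ and $B$ be block idempotents of $F\Sigma_{n-1}$ and $F\Sigma_{n+1}$
respectively. Then each of the modules
$(S^\lambda{\downarrow}_{\Sigma_{n-1}})b$ and
$(S^\lambda{\uparrow}^{\Sigma_{n+1}})B$ is zero or indecomposable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{EM2}}]\label{gen}
Every endomorphism of $S^\lambda{\downarrow}_{\Sigma_{n-1}}$ is a polynomial
in $E_{n-1}$, and every endomorphism of $S^\lambda{\uparrow}^{\Sigma_{n+1}}$
is a polynomial in $E_{n+1}$.
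\end{theorem}

\subsection*{Previous proofs}
The proof of Theorem~\ref{main} in \cite{EM1} is the simplest earlier proof
that I know. It has four ingredients:
\begin{enumerate}
\item[(i)] the Specht filtrations of the restricted and induced modules, due
to Peel and James \cite[9.3, 17.14]{J};
\item[(ii)] James's theorem on homomorphisms between Specht modules and the
dominance order \cite[13.17]{J};
\item[(iii)] the minimal polynomials of $E_{n-1}$ and $E_{n+1}$, found by two
separate calculations of tabloid coefficients in powers of Jucys--Murphy
elements;
\item[(iv)] an analysis of the endomorphism algebra modulo its radical.
\end{enumerate}
The proof of Theorem~\ref{gen} in \cite{EM2} builds on that work. It also uses
the fact that the spaces of one-box-shift Carter--Payne homomorphisms are
one-dimensional, a result of Lyle which is reproved there.

\subsection*{What is new}
The contribution of this paper is the proof, which uses none of these
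ingredients. We prove Theorem~\ref{gen} directly, and Theorem~\ref{main}
follows in a few lines. The advantage of the stronger statement is that it can
be proved by induction.

Let $\mu$ be $\lambda$ with its first column removed. An endomorphism of
$S^\lambda{\downarrow}_{\Sigma_{n-1}}$ preserves the space of vectors that
alternate in a given subset of $\{1,\dots,n-1\}$. For a suitable subset, this
space generates the module and is a copy either of $S^\mu$ or of the module
induced from $S^\mu$. One elementary lemma on induced modules then both
completes the inductive step and gives the assertion about
$S^\lambda{\uparrow}^{\Sigma_{n+1}}$. The minimal polynomials in (iii) are not
needed, and we do not compute them.

The tools are classical. The polynomial model below is Specht's. Column
removal for homomorphisms between Specht modules is due to Fayers and Lyle
\cite{FL}, following James's work on decomposition numbers. Lemma~\ref{ind}
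combines the Mackey decomposition with the commutation relation for
Jucys--Murphy elements, both familiar from Kleshchev's branching theory
\cite{K}. We use no result from \cite{EM1,EM2,FL,K}.

\section{Specht polynomials}

Permutations and homomorphisms act on the right. For a finite set $X$ of
positive integers, $\Sigma_X$ is its symmetric group, which acts on
$F[x_i:i\in X]$ by permuting the variables. We abbreviate $X\cup\{z\}$ to
$X\cup z$ and $X\setminus\{z\}$ to $X\setminus z$. Whether or not $z\in X$,
put
\[
L_z^X=\sum_{y\in X\setminus z}(y\;z).
\]

Let $\lambda$ be a partition of $|X|$. A \emph{tableau} $t$ is a bijective
filling of the diagram of $\lambda$ by $X$. It is \emph{standard} if its
entries increase along rows and down columns. Let $r_t(i)$ be the number of
the row containing $i$, and put
\[
\Delta(C)=\prod_{\substack{i,j\in C\\ i<j}}(x_j-x_i),\qquad
e_t=\prod_{\text{columns $C$ of $t$}}\Delta(C),\qquad
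m_t=\prod_{i\in X}x_i^{\,r_t(i)-1}.
\]
The Specht module $S^\lambda(X)$ is the span of the $e_t$; it is $F$ if $X$ is
empty. This agrees with the definition in \cite{J}: if the tabloid $\{t\}$ is
identified with $m_t$, the polytabloid of $t$ becomes $\pm e_t$, by the
Vandermonde determinant formula.

The \emph{standard basis theorem} \cite[8.4]{J} says that the $e_t$ with $t$
standard form a basis of $S^\lambda(X)$. Order monomials lexicographically,
with $x_j>x_i$ for $j>i$. For standard $t$ the leading term of $e_t$ is $m_t$,
and $m_t$ determines $t$. Hence \emph{the leading monomial of any nonzero
element of $S^\lambda(X)$ is $m_t$ for some standard $t$.}

Now let $X$ be nonempty and write $S=S^\lambda(X)$. Let $\ell$ be the length
of the first column of $\lambda$, and let $\mu$ be the partition formed by the
remaining columns. For an $\ell$-element subset $C\subseteq X$, put
\[
U_C=\Delta(C)\,S^\mu(X\setminus C).
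\]
This is the span of the $e_t$ whose first column has entry set $C$. It is
isomorphic to $S^\mu(X\setminus C)$ as a $\Sigma_{X\setminus C}$-module, and
$U_C\,g=U_{Cg}$ for $g\in\Sigma_X$. For any $A\subseteq X$, put
\[
S_A=\{v\in S: vg=\sgn(g)\,v\text{ for all }g\in\Sigma_A\}.
\]

\begin{lemma}\label{alt}
Let $A\subseteq X$.
\begin{enumerate}
\item[(a)] $S_A=\sum_{C\supseteq A}U_C$. In particular, $S_A=U_A$ if
$|A|=\ell$, and $S_A=0$ if $|A|>\ell$.
\item[(b)] If $z\in X\setminus A$, then $1-L_z^A$ maps $S_A$ into
$S_{A\cup z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $U_C\subseteq S_A$ when $A\subseteq C$. For the converse, relabel
so that $A$ consists of the smallest elements of $X$. Let $0\ne v\in S_A$ have
leading monomial $m_t$, with $t$ standard. No two elements of $A$ share a row
of $t$: their transposition would fix $m_t$ and negate $v$, which is
impossible as $2\ne0$. Since the rows of $t$ increase, $A$ therefore lies in
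the first column of $t$, so $e_t\in U_C$ for some $C\supseteq A$. Subtract a
multiple of $e_t$ to cancel the leading term of $v$, and repeat until the
result is $0$.

(b) Let $v\in S_A$. For $r\in\Sigma_{A\cup z}$, the vector $\sgn(r)\,vr$
depends only on the coset $\Sigma_A r$. The sum of these vectors over all
cosets therefore lies in $S_{A\cup z}$. Taking the coset representatives $1$
and $(a\;z)$, $a\in A$, shows that this sum is $v(1-L_z^A)$.
\end{proof}

\section{A lemma on induced modules}

Call an $F\Sigma_Y$-module $U$ \emph{good} if
\begin{enumerate}
\item[(G1)] every $\Sigma_Y$-endomorphism of $U$ is a scalar, and
\item[(G2)] for each $y\in Y$, every $\Sigma_{Y\setminus y}$-endomorphism of
$U$ is a polynomial in $L_y^Y$.
\end{enumerate}

\begin{lemma}\label{ind}
Let $z\notin Y$. Let $W$ be an $F\Sigma_{Y\cup z}$-module that is induced from
a good $\Sigma_Y$-submodule $U$; that is,
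\begin{equation}\label{dec}
W=U\oplus\bigoplus_{y\in Y}U(y\;z).
\end{equation}
Let $T$ be a $\Sigma_Y$-endomorphism of $W$ such that $T-L_z^Y$ maps $W$ into
$U$. Then every $\Sigma_Y$-homomorphism $\varphi\colon U\to W$ is the
restriction of a polynomial in $T$.
\end{lemma}

\begin{proof}
Let $P$ be the space of maps $U\to W$ obtained by restricting polynomials in
$T$. By (G1), two $\Sigma_Y$-homomorphisms $U\to W$ that agree modulo $U$
differ by a scalar multiple of the inclusion. So a $\Sigma_Y$-homomorphism
lies in $P$ as soon as it agrees modulo $U$ with an element of $P$. In
particular, we may assume $Y\neq\emptyset$.

The elements
\[
D_k=\sum_{y\in Y}(L_y^Y)^k\,(y\;z)\qquad(k\ge0)
\]
commute with $\Sigma_Y$, so they define $\Sigma_Y$-homomorphisms $U\to W$. We
claim that these lie in $P$. For $D_0=L_z^Y$ this follows from the hypothesis
on $T$. For distinct $y,y'\in Y$ we have $(y\;z)(y'\;z)=(y'\;y)(y\;z)$, and
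hence
\[
(y\;z)\,L_z^Y=1+L_y^Y\,(y\;z).
\]
Thus, for $u\in U$,
\[
uD_kT\equiv uD_kL_z^Y=\sum_{y\in Y}u(L_y^Y)^k+uD_{k+1}\equiv uD_{k+1}\pmod U,
\]
and the claim follows by induction on $k$.

Fix $y\in Y$, and write the component of $u\varphi$ in $U(y\;z)$ as
$(u\psi)(y\;z)$, where $\psi\colon U\to U$. The group $\Sigma_{Y\setminus y}$
commutes with $(y\;z)$ and permutes the other summands of \eqref{dec}, so it
commutes with $\psi$. By (G2), $\psi=\sum_k c_k(L_y^Y)^k$ for some $c_k\in F$.
The $\Sigma_Y$-homomorphism $\varphi-\sum_k c_kD_k$ then has zero component in
$U(y\;z)$. Since $\Sigma_Y$ permutes the summands $U(y'\;z)$, $y'\in Y$,
transitively, it has zero component in all of them. So $\varphi$ agrees with
$\sum_k c_kD_k$ modulo $U$, and $\varphi\in P$.
\end{proof}

\section{Removing the first column}

\begin{proposition}\label{good}
Every Specht module $S=S^\lambda(X)$ is good.
\end{proposition}

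\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. By the
inductive hypothesis, each $U_C$ is a good $\Sigma_{X\setminus C}$-module.

A $\Sigma_X$-endomorphism of $S$ preserves $S_C=U_C$, so it acts there as a
scalar. Since $U_C$ generates $S$, this proves (G1).

For (G2), fix $z\in X$, put $H=\Sigma_{X\setminus z}$ and $T=L_z^X-1$, and let
$\theta$ be an $H$-endomorphism of $S$. Both $\theta$ and $T$ commute with
$H$, so they preserve $S_A$ whenever $z\notin A$. It suffices to find a
subspace $U$ that generates $S$ as an $H$-module and on which $\theta$ agrees
with a polynomial in $T$.

\smallskip
\emph{Case 1: the second column of $\lambda$ also has length $\ell$.}
Write $X=C\sqcup Y$ with $|C|=\ell$ and $z\in Y$, and take $U=U_C=S_C$.
Interchanging the first two columns of a tableau $t$ does not change $e_t$,
and at least one of them avoids $z$. So $U$ generates $S$ under $H$.

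By Lemma~\ref{alt}, $1-L_z^C$ maps $U$ into $S_{C\cup z}=0$. Hence
$T=L_z^Y+(L_z^C-1)$ acts on $U$ as $L_z^Y$. Now $\theta$ restricts to a
$\Sigma_{Y\setminus z}$-endomorphism of the good $\Sigma_Y$-module $U$, so it
agrees on $U$ with a polynomial in $T$.

\smallskip
\emph{Case 2: every column of $\mu$ has length less than $\ell$.}
Write $X=A\sqcup\{z\}\sqcup Y$ with $|A|=\ell-1$, and take
\[
U=U_{A\cup z}=S_{A\cup z},\qquad W=S_A.
\]
By Lemma~\ref{alt}(a), $S=S_{\{z\}}=\sum_{C\ni z}U_C$, so $U$ generates $S$
under $H$. The same lemma shows that the $\Sigma_{Y\cup z}$-module $W$ is
\[
W=\sum_{i\in Y\cup z}U_{A\cup i}=U+\sum_{y\in Y}U(y\;z).
\]
This sum is direct. Indeed, every nonzero element of $U_{A\cup i}$ has degree
exactly $\ell-1$ in $x_i$. Elements of the other summands have smaller degree
in $x_i$, because there $i$ lies in a column of length less than $\ell$.

By Lemma~\ref{alt}(b), $T-L_z^Y=L_z^A-1$ maps $W$ into $U$. Since $\theta$
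preserves $W$, it restricts to a $\Sigma_Y$-homomorphism $U\to W$. By
Lemma~\ref{ind}, it agrees on $U$ with a polynomial in $T$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $Y=\{1,\dots,n\}$. By Proposition~\ref{good}, $S^\lambda=S^\lambda(Y)$ is
good. By (G1), $E_n$ acts on it as a scalar $c$. So $L_n^Y=E_n-E_{n-1}$ acts
as $c-E_{n-1}$, and (G2) gives the assertion about the restriction.

Let $\theta$ be an endomorphism of $W=S^\lambda{\uparrow}^{\Sigma_{n+1}}$.
Apply Lemma~\ref{ind} with $U=S^\lambda\otimes1$, $z=n+1$ and
$T=L_z^Y=E_{n+1}-E_n$. It gives a polynomial $f$ such that
\[
u\theta=u\,f(E_{n+1}-E_n)=u\,f(E_{n+1}-c)\qquad(u\in U),
\]
where the second equality holds because $E_n$ commutes with $E_{n+1}$ and
$uE_n=cu$. Both $\theta$ and $f(E_{n+1}-c)$ commute with $\Sigma_{n+1}$, and
$U$ generates $W$. So they are equal.
\end{proof}

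\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the restricted or the induced module, let $G$ be $\Sigma_{n-1}$ or
$\Sigma_{n+1}$ accordingly, and let $e$ be a block idempotent of $FG$ with
$Me\ne0$. Any endomorphism of $Me$ extends to $M$ by zero on $M(1-e)$. By
Theorem~\ref{gen}, it is therefore multiplication by a central element of
$FG$. Hence $\End_{FG}(Me)$ is a nonzero quotient of $Z(FG)e$. The algebra
$Z(FG)e$ is local, since it is finite-dimensional and commutative and its only
idempotents are $0$ and $e$. So $\End_{FG}(Me)$ is local, and $Me$ is
indecomposable.
\end{proof}

\begin{remark}
The hypothesis on the characteristic was used once, in Lemma~\ref{alt}(a). The
examples in \cite[\S3]{EM1} show that it cannot be dropped.

On the other hand, the proof of Theorem~\ref{gen} involves no division. The
standard basis theorem holds over $\mathbb Z$ \cite[\S8]{J}, and the
polynomials $e_t$ and $\Delta(C)$ have leading coefficient $1$. So the same
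proof gives Theorem~\ref{gen} over every commutative ring in which $2$ is not
a zero divisor, including $\mathbb Z$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{EM1}
H.~Ellers and J.~Murray, \emph{Branching rules for Specht modules},
J.~Algebra \textbf{307} (2007), 278--286; arXiv:math/0408088.

\bibitem{EM2}
H.~Ellers and J.~Murray, \emph{Carter--Payne homomorphisms and branching rules
for endomorphism rings of Specht modules}, J.~Group Theory \textbf{13} (2010),
477--501; arXiv:0902.2291. Theorem numbers refer to the arXiv version.

\bibitem{FL}
M.~Fayers and S.~Lyle, \emph{Row and column removal theorems for homomorphisms
between Specht modules}, J.~Pure Appl.\ Algebra \textbf{185} (2003), 147--164.

\bibitem{J}
G.~D.~James, \emph{The Representation Theory of the Symmetric Groups},
Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{K}
A.~Kleshchev, \emph{Linear and Projective Representations of Symmetric
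Groups}, Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
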